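# A Short Proof that Deciding DFA-Primality is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A DFA is *prime* if its language is not a finite intersection of regular languages of smaller index. Spenner proved that Prime-DFA, the problem of recognizing prime DFAs, is NP-hard. Stronger lower bounds have followed.

We give a short, self-contained proof of Spenner's theorem over a three-letter alphabet. The reduction adds one letter and two states to a DFA that tests the clauses of a formula in cyclic order. Its correctness follows by counting quotients, with no pumping argument and no minimality proof.

## 1 Introduction

A regular language can sometimes be described by several deterministic finite automata (DFAs) running in parallel, each smaller than the minimal DFA of the language. Such a language, and any DFA for it, is called *composite*. All others are *prime*.

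Kupferman and Mosheiff [5] introduced these notions and placed the decision problem Prime-DFA between NL and ExpSpace. Spenner [9, Theorem 3.1] raised the lower bound to NP. Two recent preprints raise it further, to PSpace (Ruszil [8]) and to ExpSpace (Delb et al. [2]). Our aim is to make the NP-hardness proof as simple as possible.

**Contributions.** For a regular language $R$ and a new letter $\#$, let $L_R$ consist of the words in which two consecutive occurrences of $\#$ enclose a word outside $R$. Under a mild condition on $R$, we show:

> $L_R$ is composite if and only if every word is a suffix of a word in $R$.

The right-hand side easily expresses that a formula is unsatisfiable, which gives NP-hardness. The only results we import are the Myhill–Nerode theorem and the NP-hardness of CNFSAT.

**Related Work.** The three earlier reductions use auxiliary letters to lay a path through the states of an embedded automaton. Each then proves its output minimal and sorts the rejected words into types, which are handled by different kinds of factors.

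- Spenner [9] characterizes primality for linear, almost acyclic safety DFAs by a pumping property, and then analyzes the pumpings in his construction. He uses four letters and two kinds of factors.
- Ruszil [8] gives the shortest earlier proof we know. He starts from the known hardness of synchronizing an automaton into a subset of its states. He adds three letters and four states, and uses three kinds of factors.
- Delb et al. [2] pass through two intermediate problems. Their last step adds two letters and five states and distinguishes five types of rejected words.

Our proof needs neither the path, nor minimality, nor a classification of rejected words. Every factor language is obtained by changing the initial state of the constructed DFA.

Several ingredients have predecessors. Testing a clause by a row of states is taken from [9], and a similar gadget appears in Eppstein's work [3]. The suffix condition was studied by Rampersad, Shallit and Xu [7]. Its negation is a form of the synchronization problem used in [8]. Replacing a looping state by a suitable state of an embedded automaton also yields some of the factors in [2, 8].

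Our primality argument is closest to the theorem of [5] that simple co-safety DFAs, which consist of an accepting sink and one strongly connected set of rejecting states, are prime. In effect, we put one further state in front of such a DFA. The extremal step adapts the standard argument that an irreducible shift space is not a finite union of proper subshifts (see [6] for background). The normalization preceding it is a counterpart of Netser's lemma on safety DFAs, presented in [9, Lemma A.10]. We prove everything that we need from these sources.

## 2 Preliminaries

All DFAs are complete. We write $\mathcal L(\mathcal A)$ for the language of a DFA $\mathcal A$ and $|\mathcal A|$ for its number of states. The *index* $\operatorname{ind}(L)$ of a regular language $L$ is the least number of states of a DFA for $L$. An *extension* of a word $x$ is a word $xy$, where $y$ may be empty.

**Definition 2.1** ([5])**.** A regular language $L$ is *composite* if $L=\bigcap_{i=1}^t\mathcal L(\mathcal A_i)$ for some $t\ge1$ and DFAs $\mathcal A_i$ with $|\mathcal A_i|<\operatorname{ind}(L)$, called *factors*. If there are no such DFAs, $L$ is *prime*. A DFA is prime if its language is. Prime-DFA asks whether a given DFA is prime.

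The *quotient* of $L$ by a word $x$ is $x^{-1}L=\{y\mid xy\in L\}$. Let $\mathcal Q(L)$ be the set of all quotients of $L$, which includes $L$ itself. The Myhill–Nerode theorem states that $\operatorname{ind}(L)=|\mathcal Q(L)|$. Since $y^{-1}(x^{-1}L)=(xy)^{-1}L$, every $K\in\mathcal Q(L)$ satisfies $\mathcal Q(K)\subseteq\mathcal Q(L)$.

## 3 NP-Hardness of Prime-DFA

**Theorem 3.1.** Prime-DFA is NP-hard under polynomial-time many-one reductions, even over the alphabet $\{0,1,\#\}$.

**Proof Idea.** Given a formula $\Phi$, we build a DFA that waits in its initial state for the first $\#$. It then checks each word enclosed between two $\#$'s for membership in a language $R_\Phi$, and accepts once a check fails. The question is whether factors can do without the waiting state.

If $\Phi$ is unsatisfiable, every word is a suffix of a word in $R_\Phi$. A factor can then start in the middle of a check, and for some starting point the input before the first $\#$ passes that check.

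A satisfying assignment $u$, in contrast, fails the check from every starting point. We show that some factor contains the whole checking part and also rejects $u\#$. This factor needs an additional state, so it is too large.

### 3.1 Construction of $\mathcal A_\Phi$

We reduce from CNFSAT, the satisfiability problem for formulas in conjunctive normal form, which is NP-hard [1]. Let $\Phi=C_1\wedge\dots\wedge C_s$ have variables $x_1,\dots,x_r$, and identify assignments with words in $\{0,1\}^r$. We assume that $C_1$ has both a satisfying and a falsifying assignment. This can be arranged by prepending a unit clause on a fresh variable.

Number the clauses periodically, so that $C_{k+s}=C_k$, and put

$$R_\Phi=\{v\in\{0,1\}^*\mid |v|=kr\text{ for some }k\ge1,\text{ and the last $r$ letters of $v$ falsify }C_k\}.$$

A DFA $\mathcal M_\Phi$ for $R_\Phi$ stores the current clause $k\in\{1,\dots,s\}$, the current variable $i\in\{1,\dots,r\}$, and a bit $b$ telling whether the clause has been satisfied so far. Explicitly, let $h(k,i,\sigma)$ be $1$ if setting $x_i$ to $\sigma$ makes a literal of $C_k$ true, and $0$ otherwise. With $k+1$ taken cyclically, the transitions are

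$$(k,i,b)\xrightarrow{\ \sigma\ }\begin{cases}(k,\ i+1,\ b\vee h(k,i+1,\sigma))&\text{if }i<r,\\ (k+1,\ 1,\ h(k+1,1,\sigma))&\text{if }i=r.\end{cases}$$

The initial state is $(s,r,1)$, and the accepting states are those of the form $(k,r,0)$.

**Definition 3.2.** Let $R\subseteq\Sigma^*$, let $\#\notin\Sigma$, and let $\Gamma=\Sigma\cup\{\#\}$. A *block* of $w\in\Gamma^*$ is a word $v\in\Sigma^*$ such that $\#v\#$ is an infix of $w$. We define

$$L_R=\{w\in\Gamma^*\mid\text{some block of $w$ is not in }R\}.$$

The parts of $w$ before its first $\#$ and after its last $\#$ do not count as blocks.

A DFA $\mathcal M$ for $R$ with initial state $q_I$ is turned into a DFA for $L_R$ as follows.

- Add a new initial state, which loops on $\Sigma$ and moves to $q_I$ on $\#$.
- Add a sink. On $\#$, the accepting states of $\mathcal M$ move to $q_I$, and its other states move to the sink.
- Make the sink the only accepting state.

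Let $\mathcal A_\Phi$ be the DFA obtained from $\mathcal M_\Phi$ in this way. It has $2rs+2$ states and is computable in polynomial time. Theorem 3.1 therefore follows from the next lemma.

**Lemma 3.3.** $\mathcal A_\Phi$ is prime exactly when $\Phi$ is satisfiable.

### 3.2 Correctness of the Reduction

We first determine when $L_R$ is composite, and then apply the answer to $R_\Phi$.

#### 3.2.1 Compositionality of the Languages $L_R$

Call $R\subseteq\Sigma^*$ *sink-free* if every word in $\Sigma^*$ has an extension in $R$ and an extension in $\Sigma^*\setminus R$.

**Theorem 3.4.** Let $R\subseteq\Sigma^*$ be regular and sink-free. Then $L_R$ is composite if and only if every word in $\Sigma^*$ is a suffix of a word in $R$.

*Proof.* Write $L=L_R$ and $K=\#^{-1}L$. Adding letters at either end of a word destroys no block, so $\Gamma^*L\Gamma^*=L$.

For $v\in\Sigma^*$ we have $v^{-1}L=L$ and hence $(v\#)^{-1}L=K$. Thus $\mathcal Q(L)=\{L\}\cup\mathcal Q(K)$. Every quotient $y^{-1}K=(\#y)^{-1}L$ contains a word from $\Sigma^*\#$, because the part of $\#y$ after its last $\#$ can be extended to a word outside $R$. The language $L$ contains no word from $\Sigma^*\#$. So $L\notin\mathcal Q(K)$, and

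$$\operatorname{ind}(L)=\operatorname{ind}(K)+1.\tag{1}$$

*Suppose that every word is a suffix of a word in $R$.* Each of the finitely many quotients of $K$ contains $L$, since $\Gamma^*L\subseteq L$. Each has index at most $\operatorname{ind}(K)<\operatorname{ind}(L)$. It remains to show that every $w\notin L$ is missing from one of them.

Let $u$ be the longest prefix of $w$ in $\Sigma^*$, and choose $v$ with $vu\in R$. Every block of $\#vw$ is a block of $w$ or equals $vu$. Hence $\#vw\notin L$, that is, $w\notin v^{-1}K$. So $L$ is the intersection of the quotients of $K$, and it is composite.

*Suppose that $u\in\Sigma^*$ is not a suffix of any word in $R$.* Let $L=\bigcap_{i=1}^t\mathcal L(\mathcal A_i)$. We show that some $\mathcal A_i$ has at least $\operatorname{ind}(L)$ states.

In each $\mathcal A_i$, declare a state rejecting whenever a rejecting state is reachable from it. This can only shrink $\mathcal L(\mathcal A_i)$, and it preserves $L\subseteq\mathcal L(\mathcal A_i)$ because $L\Gamma^*\subseteq L$. We may therefore assume:

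$$\text{if $\mathcal A_i$ accepts a word, then it accepts all extensions of that word.}\tag{2}$$

The word $u\#$ is not in $L$. Among its extensions outside $L$, choose a word $x$ that is accepted by as many of the $\mathcal A_i$ as possible. We may assume that $x$ ends in $\#$. Otherwise, extend the part after its last $\#$ to a word in $R$ and append $\#$. The result is still outside $L$, and by (2) it still attains the maximum. Since $x$ ends in $\#$ and all its blocks are in $R$, we have $x^{-1}L=K$.

As $x\notin L$, some $\mathcal B\in\{\mathcal A_1,\dots,\mathcal A_t\}$ rejects $x$. Then $\mathcal B$ rejects every extension $xy\notin L$. Otherwise, $xy$ would be accepted by $\mathcal B$ and, by (2), by every $\mathcal A_i$ that accepts $x$, contrary to the choice of $x$. Since $\mathcal B$ accepts all of $L$, we obtain

$$x^{-1}\mathcal L(\mathcal B)=x^{-1}L=K,\qquad\text{and so}\qquad\mathcal Q(K)\subseteq\mathcal Q(\mathcal L(\mathcal B)).$$

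Every quotient $y^{-1}K$ contains $u\#$, because the last block of $\#yu\#$ ends in $u$ and so is not in $R$. But $\mathcal B$ rejects $u\#$, by (2), since it rejects $x$. Hence $\mathcal L(\mathcal B)$ itself is a member of $\mathcal Q(\mathcal L(\mathcal B))$ outside $\mathcal Q(K)$. With (1), this gives

$$|\mathcal B|\ge|\mathcal Q(\mathcal L(\mathcal B))|\ge\operatorname{ind}(K)+1=\operatorname{ind}(L).$$

Therefore $L$ is prime. ∎

#### 3.2.2 From Suffixes to NP-Hardness

*Proof of Lemma 3.3.* Given any binary word, extend it to a length divisible by $rs$ and append an assignment. The result lies in $R_\Phi$ exactly when the assignment falsifies $C_1$. Both outcomes are possible, so $R_\Phi$ is sink-free and Theorem 3.4 applies.

If $u\in\{0,1\}^r$ satisfies $\Phi$, then it falsifies no clause, so no word in $R_\Phi$ ends in $u$. Hence $\mathcal A_\Phi$ is prime.

If $\Phi$ is unsatisfiable, take any $u\in\{0,1\}^*$ and pad it on the left to length at least $r$. Its last $r$ letters now falsify some clause $C_k$. Pad further on the left until the length is congruent to $kr$ modulo $rs$. The resulting word lies in $R_\Phi$ and ends in $u$. Hence $\mathcal A_\Phi$ is composite. ∎

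This completes the proof of Theorem 3.1.

## 4 Discussion

Theorem 3.1 recovers the main theorem of [9], with three letters in place of four. The DFAs $\mathcal A_\Phi$ have cycles outside their sinks, so we do not reprove the separate NP-completeness result of [9] for almost acyclic DFAs. We close with two other known bounds that do follow from our argument.

### 4.1 PSpace-Hardness of Prime-DFA

Theorem 3.4 also yields the PSpace-hardness first shown in [8]. Kozen [4] proved that it is PSpace-complete to decide whether given DFAs $\mathcal M_0,\dots,\mathcal M_{s-1}$ over an alphabet $\Pi$ accept a common word. The instance is trivial if all their languages are $\emptyset$ or $\Pi^*$. So we may assume $\emptyset\ne\mathcal L(\mathcal M_0)\ne\Pi^*$.

Add a letter $c$. Let $R$ consist of the words whose longest $c$-free suffix is rejected by $\mathcal M_k$, where $k$ is the number of $c$'s modulo $s$. A DFA for $R$ is the disjoint union of the complemented $\mathcal M_k$. It starts in the initial state of $\mathcal M_0$, and $c$ sends every state of $\mathcal M_k$ to the initial state of $\mathcal M_{(k+1)\bmod s}$. The initial state of $\mathcal M_0$ is reachable from every state, so $R$ is sink-free.

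If all $\mathcal M_k$ accept $z$, then $cz$ is not a suffix of a word in $R$. If there is no such $z$, then the longest $c$-free suffix of any word is rejected by some $\mathcal M_k$, and prepending suitably many $c$'s puts the word into $R$. By Theorem 3.4, $L_R$ is prime exactly when the $\mathcal M_k$ accept a common word.

### 4.2 NP-Hardness of S-Prime-DFA

The variant S-Prime-DFA, also treated in [9], compares the factors with the size of the given DFA instead of its index. For minimal DFAs the two problems coincide. Minimizing $\mathcal A_\Phi$ takes polynomial time, so S-Prime-DFA is NP-hard over three letters as well.
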